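\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hy}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sy}{\mathbb{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Bun}{Bun}

\title{Chow rings of pointed curves and vector bundles over the hyperelliptic locus}
\author{Claude}
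\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rational Chow ring of the moduli space $\Hy_{g,n}$ of smooth pointed hyperelliptic curves is tautological for $n\leq 4g+5$, and that over $\cc$ it has uncountable dimension for $n\geq 4g+6$. We also decide Saha's conjecture on the Chow ring of the universal stack of rank $r$ bundles over the hyperelliptic locus for all $(g,r)\neq(7,5)$. It holds exactly when $(r-4)g\leq 5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns algebraic cycles on the moduli spaces $\Hy_{g,n}$ of smooth $n$-pointed hyperelliptic curves of genus $g\geq2$, and on moduli of vector bundles over the hyperelliptic locus. We determine the pairs $(g,n)$ for which the Chow ring of $\Hy_{g,n}$ is tautological. With one exception, we also determine the genera and ranks in which a conjecture of Saha holds. The central observation is that marked points and branch points can trade places. The cycles that do not come from fewer markings are then governed by a symmetric power of a second hyperelliptic curve, branched at the images of the markings.

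All Chow groups have rational coefficients. Let $\pi\colon\C\to\Hy$ be the universal curve over $\Hy=\Hy_{g,0}$, and let $\C^n$ be its $n$-fold fiber power. The \emph{tautological ring} $R^*(\C^n)\subset A^*(\C^n)$ is generated by the cotangent classes $\psi_i$ and the diagonals $\Delta_{ij}$. The complement of the diagonals is $\Hy_{g,n}$.

\begin{thm}\label{thm:points}
Let $g\geq 2$.
\begin{enumerate}
\item Suppose $n\leq 4g+5$. Over any algebraically closed field of characteristic not $2$, we have $A^*(\C^n)=R^*(\C^n)$ and
\[
A^*(\Hy_{g,n})=\qq[\psi_1,\dots,\psi_n]/(\psi_1,\dots,\psi_n)^2.
\]
Moreover, $A_*(\Hy_{g,n})\otimes A_*(Z)\to A_*(\Hy_{g,n}\times Z)$ is surjective for every scheme $Z$ of finite type.
\item Suppose $n\geq 4g+6$. Over $\cc$, the group $A^{6g+5}(\Hy_{g,n})$ has uncountable dimension.
\end{enumerate}
\end{thm}

The ring $A^*(\Hy_{g,n})$ was computed for $n\leq 2g+6$ by Canning and Larson \cite{CL}. In genus $2$, part (2) can be deduced from the holomorphic $17$-forms on $\Mb_{2,14}$ \cite{FP}, and an explicit non-tautological cycle on $\M_{2,20}$ appears in \cite{GP}. Our threshold agrees with the one in birational geometry: $\Hy_{g,n}$ is uniruled for $n\leq 4g+5$ \cite{Benzo,AB} and has nonnegative Kodaira dimension otherwise \cite{Schwarz,BM}. For part (2), however, we need canonical rather than pluricanonical forms.

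We now turn to vector bundles, working over $\cc$. Let $\V=\V_{r,d}\to\Hy$ be the stack of all vector bundles of rank $r$ and degree $d$ on hyperelliptic curves of genus $g$. Its fiber over a curve $C$ is denoted $\Bun_{r,d}(C)$. The universal bundle $\E$ gives rise to the \emph{twisted kappa classes}
\[
\pi_*\big(\psi^{e_0}c_1(\E)^{e_1}\cdots c_r(\E)^{e_r}\big)\in A^*(\V).
\]

\begin{conj}[{Saha \cite[Conjecture A]{Saha}}]\label{conj}
For every hyperelliptic curve $C$ of genus $g$, the map $A^*(\V_{r,d})\to H^*(\Bun_{r,d}(C),\qq)$ is an isomorphism onto the subring generated by the twisted kappa classes.
\end{conj}

\begin{thm}\label{thm:bundles}
Let $g\geq2$ and $r\geq1$, and let $d$ be any integer.
\begin{enumerate}
\item If $(r-4)g\leq5$, then Conjecture~\ref{conj} holds. In particular, it holds in every genus when $r\leq4$.
\item If $(r-4)g\geq6$ and $(g,r)\neq(7,5)$, then $A^*(\V_{r,d})$ has uncountable dimension, and Conjecture~\ref{conj} fails.
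\end{enumerate}
\end{thm}

\noindent The case $r=1$ follows from work of Larson \cite{Larson}. The case $r=2$ is due to Saha for $g=2$ \cite{Saha} and to Ghosh and Saha for all $g$ \cite{GS}. The latter paper also proves the analogous injectivity statement for the locus of stable bundles, when $r$ and $d$ are coprime and $rg\leq 2g+6$.

The link between the two theorems is a statement about products of symmetric powers of $\C$. Given nonnegative integers $\lambda=(\lambda_1,\dots,\lambda_r)$ with sum $n$, divide $\{1,\dots,n\}$ into consecutive \emph{blocks} $I_1,\dots,I_r$ with $|I_j|=\lambda_j$. Let $\Sy_\lambda\subset\Sy_n$ be the subgroup preserving each block. We call a class on $\C^n$ \emph{anti-invariant} if the hyperelliptic involution of each factor acts on it by $-1$.

\begin{thm}\label{thm:sym}
Let $g\geq2$ and $r\geq1$.
\begin{enumerate}
\item If $(r-4)g\leq5$, then for every $n$ and every $\lambda=(\lambda_1,\dots,\lambda_r)$ with sum $n$, all $\Sy_\lambda$-invariant classes in $A^*(\C^n)$ are tautological.
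\item If $(r-4)g\geq6$ and $(g,r)\neq(7,5)$, then there is some $\lambda=(\lambda_1,\dots,\lambda_r)$ with sum $4g+6$ such that, over $\cc$, the anti-invariant classes in $A^{6g+5}(\C^{4g+6})$ fixed by $\Sy_\lambda$ form a space of uncountable dimension.
\end{enumerate}
\end{thm}

\begin{rem}
We do not know what happens for $(g,r)=(7,5)$. Our construction of holomorphic forms would there require a linear invariant of binary sextics, and none exists.
\end{rem}

\medskip

\noindent{\bf Overview.} In Section~\ref{sec:prelim}, we decompose the Chow groups of $\C^n$ into anti-invariant pieces. In Section~\ref{sec:induction}, an induction on the number of markings reduces Theorems~\ref{thm:points}(1) and \ref{thm:sym}(1) to two vanishing statements, which are proved in Section~\ref{sec:vanishing}. The first is a form of the motivic hard Lefschetz theorem \cite{Kunnemann}. The second is deduced from the first by exchanging marked points and branch points. Over a finite field, this exchange is quadratic reciprocity, which is familiar from the study of multiple Dirichlet series \cite{DP}. A geometric version occurs in Terasoma's work on intersections of diagonal quadrics \cite{Terasoma}.

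In Section~\ref{sec:forms}, we build holomorphic forms on smooth projective models of $\Hy_{g,4g+6}$ from invariants of $\SL_2$, and prove Theorems~\ref{thm:points}(2) and \ref{thm:sym}(2). Section~\ref{sec:bundles} contains the proof of Theorem~\ref{thm:bundles}.

\section{Anti-invariant classes}\label{sec:prelim}

Here we isolate the classes on $\C^n$ that are not accounted for by fewer markings. Until the end of Section~\ref{sec:vanishing}, the ground field is algebraically closed of characteristic not $2$, and $Z$ denotes a scheme of finite type. We use the intersection theory of \cite{Vistoli,EG}. In particular, our Deligne--Mumford stacks have the same Chow groups as their coarse spaces, and $A_*(X/G)=A_*(X)^G$ for finite $G$.

Let $\iota$ be the hyperelliptic involution, and let $\mathcal P=\C/\iota$ be the quotient family of conics. Let $h\in A^1(\C)$ be the pullback of $-\frac12c_1(\omega_{\mathcal P/\Hy})$. We write $\iota_i$ and $h_i$ for the involution and the class coming from the $i$th factor of $\C^n$, and set
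\[
\Db_{ij}=\{p_i=\iota p_j\},\qquad \delta_{ij}=\Delta_{ij}-\Db_{ij},\qquad
\C^n_\circ=\C^n\smallsetminus\bigcup_{i<j}(\Delta_{ij}\cup\Db_{ij}).
\]
The $\iota_i$ generate a group $\mu_2^n$. A superscript $-$ denotes the subspace on which every $\iota_i$ acts by $-1$. We use the same notation for powers of a single double cover of $\pp^1$.

Part (3) of the next lemma is the hyperelliptic case of the decomposition studied in \cite{PTY}.

\begin{lem}\label{lem:decomp}\leavevmode
\begin{enumerate}
\item The pullback $A_*(Z)\to A_*(\Hy\times Z)$ is surjective.
\item We have $h_i^2=0$, $\psi_i=(g-1)h_i$, and $\Delta_{ij}+\Db_{ij}=h_i+h_j$. In particular, $h_i$ and $\delta_{ij}$ are tautological.
\item The maps $\beta\mapsto \mathrm{pr}_I^*\beta\cdot\prod_{j\in J}h_j$ give an $\Sy_n$-equivariant isomorphism
\[
\bigoplus_{I,J}A_*(\C^I\times Z)^-\xrightarrow{\ \sim\ }A_*(\C^n\times Z),
\]
where $I$ and $J$ run over disjoint subsets of $\{1,\dots,n\}$.
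\end{enumerate}
\end{lem}

\begin{proof}
Let $\Hy'\to\Hy$ be the Galois cover that orders the Weierstrass points. Its coarse space $\M_{0,2g+2}$ is open in an affine space, which gives (1).

Over $\Hy'$, the family $\mathcal P$ becomes $\pp^1\times\Hy'$, and $h$ is pulled back from the point class of $\pp^1$. The divisor $\Delta_{ij}+\Db_{ij}$ is the pullback of the diagonal of $\pp^1\times\pp^1$. This proves the first and last formulas in (2).

Consider the eigenspace of $A_*(\C^n\times Z)$ on which $\iota_i$ acts by $-1$ exactly for $i\in I$. It is the part of $A_*(\C^I\times_\Hy\mathcal P^{I^c}\times Z)$ that is anti-invariant in the factors indexed by $I$. Applying the projective bundle formula over $\Hy'$ and taking Galois invariants gives (3).

Finally, $\psi\in A^1(\C)$ is $\iota$-invariant and $A^1(\Hy)=0$, so $\psi$ is a multiple of $h$. The coefficient is found by comparing degrees on a fiber.
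\end{proof}

\begin{lem}\label{lem:diagonals}
Let $D$ be a set of pairs $i<j$. Suppose $\alpha\in A_*(\C^n\times Z)^-$ vanishes on the complement of the divisors $\Delta_{ij}$ and $\Db_{ij}$ for $(i,j)\in D$. Then
\[
\alpha=\sum_{(i,j)\in D}\delta_{ij}\,(\beta_{ij}+h_i\beta_{ij}'),
\]
where $\beta_{ij}$ and $\beta'_{ij}$ are pulled back from $A_*(\C^{\{i,j\}^c}\times Z)^-$.
\end{lem}

\begin{proof}
Both $\Delta_{ij}$ and $\Db_{ij}$ are sections of the projection forgetting the $j$th factor. By excision and Lemma~\ref{lem:decomp}(2), $\alpha$ is therefore a sum of terms $(h_i+h_j\pm\delta_{ij})\beta$, with $\beta$ pulled back along this projection. The anti-invariant component of such a term is $\pm\delta_{ij}\beta^+$, where $\beta^+$ is the component of $\beta$ that is fixed by $\iota_i$ and negated by $\iota_k$ for all $k\neq i,j$. Now apply Lemma~\ref{lem:decomp}(3) to $\beta^+$.
\end{proof}

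\begin{lem}\label{lem:spread}
Let $X\to B$ be a morphism of separated Deligne--Mumford stacks of finite type. Let $G$ be a finite group acting on $X$ over $B$, and let $\epsilon\colon G\to\{\pm1\}$ be a character. If the eigenspace $A_*(X_b)^\epsilon$ vanishes for every geometric point $b$ of $B$, then $A_*(X)^\epsilon=0$.
\end{lem}

\begin{proof}
Pushforward along a finite surjection is surjective, so we may replace $B$ by a scheme that is finite and surjective over it. We argue by noetherian induction, and may assume that $B$ is integral. A class $\alpha\in A_*(X)^\epsilon$ vanishes on the geometric generic fiber. Since the coefficients are rational, it vanishes on the generic fiber, and hence over a dense open subset of $B$. Thus $\alpha$ is pushed forward from $X_{B'}$ for a proper closed subset $B'\subset B$. After applying the projector for $\epsilon$, we see that it comes from $A_*(X_{B'})^\epsilon$, which is zero by induction.
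\end{proof}

\section{Induction on the number of markings}\label{sec:induction}

Here we prove the tautological generation statements, using two results from Section~\ref{sec:vanishing}. Proposition~\ref{prop:lefschetz} says that, for a hyperelliptic curve $C$ of genus $g$ and $m>g$, every $\Sy_m$-invariant class in $A_*(C^m_\circ)^-$ is zero. Proposition~\ref{prop:vanishing} says that $A_*(\C^n_\circ\times Z)^-=0$ for $1\leq n\leq4g+5$.

\begin{proof}[Proof of Theorem \ref{thm:points}(1), assuming Proposition \ref{prop:vanishing}]
We claim that, for $n\leq4g+5$, the group $A_*(\C^n\times Z)$ is spanned by exterior products of tautological classes with classes on $Z$. For $n=0$, this is Lemma~\ref{lem:decomp}(1). For $n>0$, induction and Lemma~\ref{lem:decomp}(3) reduce the claim to anti-invariant classes. These vanish on $\C^n_\circ\times Z$ by Proposition~\ref{prop:vanishing}, so the claim follows from Lemma~\ref{lem:diagonals} and induction.

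Restricting to $\Hy_{g,n}\times Z$ gives the surjectivity of the exterior product, and shows that the $\psi_i$ generate $A^*(\Hy_{g,n})$. For every $n$, the subring that they generate is $\qq[\psi_1,\dots,\psi_n]/(\psi_1,\dots,\psi_n)^2$ by \cite[Proposition 1.3]{CL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}(1), assuming Propositions \ref{prop:lefschetz} and \ref{prop:vanishing}]
We fix $r$ and induct on $n$. Let $\alpha\in A^*(\C^n)$ be $\Sy_\lambda$-invariant. Its component indexed by $(I,J)$ in Lemma~\ref{lem:decomp}(3) is invariant under permutations of each of the $r$ sets $I\cap I_k$. By induction, we may therefore assume that $\alpha$ is anti-invariant.

If every $\lambda_k$ is at most $g$, then $n\leq rg\leq4g+5$, and Theorem~\ref{thm:points}(1) applies. Otherwise, choose $k$ with $\lambda_k>g$. Apply Lemma~\ref{lem:spread} and Proposition~\ref{prop:lefschetz} to the projection
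\[
\C^{I_k}_\circ\times_\Hy\C^{I_k^c}\to\C^{I_k^c}.
\]
They show that $\alpha$ vanishes on the source. By Lemma~\ref{lem:diagonals},
\[
\alpha=\sum_{i<j\text{ in }I_k}\delta_{ij}(\beta_{ij}+h_i\beta'_{ij}).
\]
The class $\alpha$ equals the $\Sy_\lambda$-average of the right-hand side. This average does not change if we first average $\beta_{ij}$ and $\beta'_{ij}$ over the subgroup of $\Sy_\lambda$ fixing $i$ and $j$. The resulting classes on $\C^{n-2}$ are symmetric in $r$ blocks, so they are tautological by induction. Hence $\alpha$ is tautological.
\end{proof}

\section{Two vanishing results}\label{sec:vanishing}

\subsection{Powers of a single curve}
Let $\rho\colon Y\to\pp^1$ be a smooth connected double cover of genus $g'\geq0$, over any algebraically closed field of characteristic not $2$. Let $\epsilon$ be the character of $\mu_2^m\rtimes\Sy_m$ that is $-1$ on each $\iota_i$ and trivial on $\Sy_m$. For a perfect matching $\mu$ of $\{1,\dots,2m\}$, put $\delta_\mu=\prod_{\{i,j\}\in\mu}\delta_{ij}$.

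The next relation is known; it expresses the finite dimensionality of the motive of $Y$ \cite{Kimura,Tavakol}. We include a direct proof.

\begin{lem}\label{lem:matchings}
If $m>g'$, then $\sum_\mu\delta_\mu=0$ in $A^m(Y^{2m})$.
\end{lem}

\begin{proof}
Let $e$ be the projector onto $A_*(Y^{2m})^\epsilon$, and let $\Lambda=\Db_{12}\cap\Db_{34}\cap\dots\cap\Db_{2m-1,2m}$. The anti-invariant component of $\Db_{12}$ on $Y^2$ is $-\frac12\delta_{12}$. Hence $e[\Lambda]$ is a nonzero multiple of $\sum_\mu\delta_\mu$.

Let $q\colon Y^{2m}\to\Sym^{2m}Y$ be the quotient map. Then $q(\Lambda)$ is the $m$-plane $\rho^*|\mathcal O(m)|$ in the complete linear system $|\rho^*\mathcal O(m)|$. This linear system has dimension at least $2m-g'\geq m+1$. It therefore contains an $m$-plane $\Lambda'$ of divisors passing through a fixed ramification point $w$.

The two planes are rationally equivalent, so $e[\Lambda]$ is a multiple of $e\,q^*[\Lambda']$. Each component of $q^{-1}(\Lambda')$ lies in a divisor $\{p_i=w\}$. It is thus fixed by some $\iota_i$, and its class is killed by $e$.
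\end{proof}

\begin{prop}\label{prop:lefschetz}
If $m>g'$, then $A_*(Y^m_\circ)^\epsilon=0$.
\end{prop}

\begin{proof}
Regard $\delta_\mu$ as a correspondence from the first $m$ factors of $Y^{2m}$ to the last $m$, and let $\alpha\in A_*(Y^m)^\epsilon$. There are $m!$ matchings that pair the first half with the second half. Each acts as $\prod_i(1-\iota_i)$ followed by a permutation, and so sends $\alpha$ to $2^m\alpha$. Every other matching has a pair inside the second half, so $\delta_\mu$ vanishes on $Y^m\times Y^m_\circ$. By Lemma~\ref{lem:matchings}, the class $2^mm!\,\alpha$ vanishes on $Y^m_\circ$. Restriction is surjective on $\epsilon$-eigenspaces, and the result follows.
\end{proof}

\subsection{Exchanging marked points and branch points}

\begin{prop}\label{prop:vanishing}
If $1\leq n\leq4g+5$, then $A_*(\C^n_\circ\times Z)^-=0$.
\end{prop}

\begin{proof}
The product $\iota_1\cdots\iota_n$ acts trivially on the coarse space of $\C^n$, and by $(-1)^n$ on anti-invariant classes. We may therefore assume that $n$ is even, so $n\leq4g+4$. Put $b=2g+2$.

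Fix distinct points $x_1,\dots,x_n$ of $\pp^1$ over an algebraically closed extension of the ground field, and choose vectors representing them. Consider pointed hyperelliptic curves together with an identification $C/\iota\cong\pp^1$ taking $p_i$ to $x_i$. They are parametrized by the stack
\[
X_x=\big[\{(f,y_1,\dots,y_n): y_i^2=f(x_i)\}/\Gm\big],\qquad t\cdot(f,y)=(t^2f,ty),
\]
where $f$ runs over squarefree binary forms of degree $b$. We first show that
\begin{equation}\label{eq:fiber}
A_*(X_x)^-=0.
\end{equation}

The involution $\iota_i$ acts trivially on $\{y_i=0\}$. By excision, $A_*(X_x)^-=A_*(X'_x)^-$, where $X_x'$ is the locus on which all $y_i$ are nonzero. Let $U\subset\pp^b$ be the open set of squarefree forms that vanish at none of the $x_i$. It has an \'etale double cover
\[
T=\Big\{(f,u):[f]\in U,\ u^2=\prod_i f(x_i)\Big\}\Big/\Gm,\qquad s\cdot(f,u)=(sf,s^{n/2}u).
\]
The coarse space of $X'_x$ is a Galois cover of $U$ with group $\mu_2^n/\{\pm1\}$. It maps to $T$ by $u=y_1\cdots y_n$, and each $\iota_i$ induces the deck transformation of $T$. Hence $A_*(X'_x)^-$ is the $(-1)$-eigenspace $A_*(T)^-$ of the deck transformation.

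Now let $Y$ be the curve $z^2=P(a)$, where $P(a)=\prod_i\det(x_i,a)$. It has genus $g'=n/2-1\leq2g+1$. Let $Y'\subset Y^b_\circ$ be the set of tuples $((a_1,z_1),\dots,(a_b,z_b))$ with all $z_j\neq0$. Sending such a tuple to the form $f=\prod_j\det(\,\cdot\,,a_j)$ makes $Y'$ a Galois cover of $U$ with group $\mu_2^b\rtimes\Sy_b$. We have
\[
\prod_i f(x_i)=\prod_{i,j}\det(x_i,a_j)=\prod_jP(a_j)=(z_1\cdots z_b)^2.
\]
Thus $u=z_1\cdots z_b$ defines a map $Y'\to T$ over $U$, and $\mu_2^b\rtimes\Sy_b$ acts on $u$ through $\epsilon$. It follows that $A_*(T)^-=A_*(Y')^\epsilon$. This is a quotient of $A_*(Y^b_\circ)^\epsilon$, which vanishes by Proposition~\ref{prop:lefschetz} because $b>g'$. We have proved \eqref{eq:fiber}.

If $n\geq4$, the stacks $X_x$ are the geometric fibers of $\C^n_\circ\times Z\to\M_{0,n}\times Z$, and Lemma~\ref{lem:spread} finishes the proof. If $n=2$, take $x=(0,\infty)$. Then $X_x\to\C^2_\circ$ is the $\Gm$-torsor associated to the tangent line of $\mathcal P$ at the image of $p_1$, whose first Chern class is $2h_1$. Lemma~\ref{lem:spread} gives $A_*(X_x\times Z)^-=0$, so multiplication by $h_1$ is surjective on $A_*(\C^2_\circ\times Z)^-$. Since $h_1^2=0$, this group vanishes.
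\end{proof}

\section{Holomorphic forms when \texorpdfstring{$n=4g+6$}{n=4g+6}}\label{sec:forms}

From now on, we work over $\cc$. In this section, $b=2g+2$ and, except in the last proof, $n=4g+6$. Then $\C^n$ has dimension $6g+5$.

\subsection{Construction of the forms}
Let $K\subset\mu_2^n$ be the subgroup of products of an even number of the $\iota_i$. Let $T_\lambda$ be the quotient of the coarse space of $\C^n$ by $K\rtimes\Sy_\lambda$.

A general point of $\C^n$ is a curve $y^2=\prod_{j=1}^b(x-a_j)$ with points $(x_i,y_i)$. The $K$-invariant function $u=y_1\cdots y_n$ satisfies
\begin{equation}\label{eq:u}
u^2=\prod_{i,j}(x_i-a_j).
\end{equation}
For $\gamma\in\SL_2$ with bottom row $(p,q)$, put $J(x)=px+q$. The change of coordinate $\gamma$ moves the $x_i$ and $a_j$ by a M\"obius transformation. It multiplies $u$ by $\prod_iJ(x_i)^{-b/2}\prod_jJ(a_j)^{-n/2}$. The quotient of \eqref{eq:u} by this action is birationally a double cover $\widetilde M$ of $\M_{0,n+b}$, and $T_\lambda$ is birational to $\widetilde M/(\Sy_\lambda\times\Sy_b)$.

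Let $W=\Sym^{g-1}\cc^2$, and set
\[
\mathcal I_\lambda=\big(\textstyle\bigwedge^{\lambda_1}W\otimes\dots\otimes\bigwedge^{\lambda_r}W\big)^{\SL_2}.
\]
We view $F\in\mathcal I_\lambda$ as a polynomial in $x_1,\dots,x_n$. It is alternating in each block and satisfies $F(\gamma x)=F(x)\prod_iJ(x_i)^{1-g}$. Consider the form
\begin{equation}\label{eq:form}
\frac{F(x)\prod_{j<k}(a_j-a_k)}{u}\;dx_1\wedge\dots\wedge dx_n\wedge da_1\wedge\dots\wedge da_b.
\end{equation}
Under $\gamma$, it acquires the factor $J(x_i)$ with exponent $(1-g)+b/2-2=0$, and the factor $J(a_j)$ with exponent $(1-b)+n/2-2=0$. It is therefore $\SL_2$-invariant. It is also invariant under $\Sy_\lambda\times\Sy_b$. Contracting \eqref{eq:form} with a generator of $\bigwedge^3\mathfrak{sl}_2$ gives a rational top form $\Omega_F$ on $\widetilde M$. This form descends to $T_\lambda$, and it is nonzero if $F$ is.

\begin{prop}\label{prop:regular}
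Let $r\geq5$. Suppose that $\lambda_5+\dots+\lambda_r\leq7$, or that $g=9$ and $\lambda=(9,9,8,8,8)$. Then, for every $F\in\mathcal I_\lambda$, the form $\Omega_F$ is holomorphic on every smooth projective model of $T_\lambda$.
\end{prop}

\begin{proof}
A square integrable rational top form has no poles, so it is enough to prove that $\Omega_F$ is square integrable on $\widetilde M$. Its square is a rational bicanonical form on $\Mb_{0,n+b}$ that is regular on the interior. Write $2\nu_S-2$ for the order of this square along the boundary divisor $D_S=D_{S^c}$ where the markings in $S$ come together. The boundary has normal crossings, so it suffices to show that every $\nu_S$ is positive.

Suppose $S$ contains $t$ of the points $a_j$ and $s$ of the points $x_i$, of which $s_k$ lie in the block $I_k$. Note that $s+t\geq2$. Use $\SL_2$ to put one point of $S$ at $0$ and two points of $S^c$ at $\pm1$. Write the other points of $S$ as $\tau,\tau w_1,\dots,\tau w_{s+t-2}$. Then $\tau$, the $w_i$, and the remaining points of $S^c$ are coordinates near a general point of $D_S=\{\tau=0\}$.

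The volume form contributes $\tau^{s+t-1}\,d\tau/\tau$. The product of the $a_j-a_k$ has order $\binom t2$, and $u^2$ has order $st$. Finally, $F$ is divisible by the Vandermonde determinant of each block. Therefore
\begin{equation}\label{eq:nu}
\nu_S\geq s+t-1+\binom t2-\frac{st}2+\sum_{k=1}^r\binom{s_k}2.
\end{equation}
This gives $\nu_S\geq s-1>0$ if $t=0$, and $\nu_S\geq s/2>0$ if $t=1$.

Put $e=s_5+\dots+s_r$. Completing squares in \eqref{eq:nu} yields
\begin{equation}\label{eq:squares}
2\nu_S\geq\sum_{k=1}^4\Big(s_k-\frac{t-1}2\Big)^2+(3-e)t+2e-3+\sum_{k=5}^rs_k(s_k-1).
\end{equation}
If $t\geq2$ and $e\leq3$, then $(3-e)t+2e-3\geq3$. Thus $\nu_S>0$ whenever $e\leq3$.

When $\lambda_5+\dots+\lambda_r\leq7$, we can always arrange that $e\leq3$ by replacing $S$ with $S^c$. When $g=9$ and $\lambda=(9,9,8,8,8)$, the only other possibility is that $e=s_5=4$ for both $S$ and $S^c$. We may then assume $t\leq b/2=10$, and \eqref{eq:squares} gives $2\nu_S\geq17-t>0$.
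\end{proof}

\subsection{Existence of invariants}

\begin{lem}\label{lem:invariants}
The space $\mathcal I_\lambda$ is nonzero in each of the following cases.
\[
\begin{array}{cll}
(a)& g=2 & \lambda=(2,2,2,2,2,2,2)\\
(b)& g\geq3 & \lambda=(g,g,g,g,3,3)\\
(c)& g\geq6\text{ even}\quad & \lambda=(g,g,g,g,6)\\
(d)& g\geq11\text{ odd} & \lambda=(g,g,g,g-1,7)\\
(e)& g=9 & \lambda=(9,9,8,8,8)
\end{array}
\]
\end{lem}

\begin{proof}
Since $\dim W=g$, the representation $\bigwedge^gW$ is trivial and $\bigwedge^{g-1}W\cong W$. Case (a) is now immediate. Case (b) holds because $\bigwedge^3W$ is nonzero and self-dual. Case (e) holds because $\Sym^8\cc^2$ occurs in its own tensor square.

For the other two cases, we use the classical isomorphism $\bigwedge^kW\cong\Sym^{g-k}(\Sym^k\cc^2)$ given by the Wronskian and Hermite reciprocity. In case (c), we need an invariant of binary sextics of degree $g-6$, and we take a power of the quadratic invariant.

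In case (d), we need a covariant of binary septics of degree $g-7$ and order $g-1$. The highest weights in $\Sym^2(\Sym^7\cc^2)$ are $14,10,6,2$, and those in $\Sym^3(\Sym^7\cc^2)$ are $21,17,15,13,11,9,9,7,5,3$. So, besides the septic $f$ itself, there are nonzero covariants $\theta_2$ and $\theta_3$, where $\theta_k$ has degree and order $k$. We take $f\,\theta_3\,\theta_2^{(g-11)/2}$.
\end{proof}

\subsection{Zero-cycles}
The following standard lemma is proved by the method of Bloch and Srinivas \cite{BS}.

\begin{lem}\label{lem:BS}
Let $X$ be a smooth projective variety of dimension $N>0$ with $H^{N,0}(X)\neq0$. Then $A_0(U)$ has uncountable dimension for every dense open $U\subset X$.
\end{lem}

\begin{proof}
Suppose not. Choose a countable algebraically closed field $k_0\subset\cc$ over which $X$, $U$, and a set of points spanning $A_0(U)$ are defined. A $k_0$-embedding $k_0(X)\subset\cc$ turns the generic point into a complex point of $U$. This point is rationally equivalent to a zero-cycle $z$ defined over $k_0$. Field extension is injective on rational Chow groups, so the equivalence already holds over $k_0(X)$.

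Spreading out gives $[\Delta_X]=X\times z+Z_1+Z_2$, where $Z_1$ is supported on $D\times X$ and $Z_2$ on $X\times D$, for some divisor $D$. The correspondence $X\times z$ acts by zero on $H^{N,0}(X)$. The actions of the other two terms factor through a Gysin map from a resolution of $D$ and through restriction to that resolution, so they also vanish on $H^{N,0}(X)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}(2)]
The hypothesis says that $g=2$ and $r\geq7$, or $g\geq3$ and $r\geq6$, or $r=5$ and $g\geq6$ with $g\neq7$. Take $\lambda$ from the corresponding case of Lemma~\ref{lem:invariants}, adding zero parts if necessary. Proposition~\ref{prop:regular} applies to it, so $A_0(T_\lambda)$ has uncountable dimension by Lemma~\ref{lem:BS}.

This group consists of the $\Sy_\lambda$-invariants in the sum of $A^{6g+5}(\C^n)^-$ and the subspace fixed by $\mu_2^n$. The latter is finite dimensional by Lemma~\ref{lem:decomp}, and the result follows.
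\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}(2)]
Take $\lambda$ as in case (a) or (b) of Lemma~\ref{lem:invariants}. The stack $\Hy_{g,4g+6}$ is a smooth variety of dimension $N=6g+5$, and it is generically finite over $T_\lambda$. Its smooth projective models therefore carry a nonzero holomorphic $N$-form.

For any $n\geq4g+6$, the forgetful map $\Hy_{g,n}\to\Hy_{g,4g+6}$ is smooth and surjective. Hence it admits a section over a finite \'etale cover $U'$ of some dense open $U\subset\Hy_{g,4g+6}$. The composite
\[
A^N(\Hy_{g,4g+6})\to A^N(\Hy_{g,n})\to A^N(U')
\]
is the surjection onto $A^N(U)=A_0(U)$ followed by an injection. Its image has uncountable dimension by Lemma~\ref{lem:BS}, so the same is true of the middle group.
\end{proof}

\section{Vector bundles on hyperelliptic curves}\label{sec:bundles}

We now deduce Theorem~\ref{thm:bundles} from Theorem~\ref{thm:sym}. For any stack $B$ over $\Hy$, we write $\pi$ for the projection $\C^n\times_\Hy B\to B$. If $E$ is a bundle on $\C\times_\Hy B$, then $E_i$ denotes its pullback from the $i$th factor. For $E$ of rank $r$, put
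\[
c_\lambda(E)=\prod_{j=1}^r\prod_{i\in I_j}c_j(E_i).
\]
This class is $\Sy_\lambda$-invariant. We will use the following result of Tavakol.

\begin{thm}[\cite{Tavakol}]\label{thm:tavakol}
For every $n$ and every smooth hyperelliptic curve $C$ of genus $g$, restriction to the fiber followed by the cycle class map gives an injection $R^*(\C^n)\to H^*(C^n,\qq)$.
\end{thm}

\subsection{The case \texorpdfstring{$(r-4)g\leq5$}{(r-4)g at most 5}}
Following Bifet, Ghione, and Letizia \cite{BGL}, we approximate $\V$ by Quot schemes. For large $m$, let $G=(\omega_{\C/\Hy}^{\otimes m})^{\oplus r}$ and $\ell=rm(2g-2)-d$. Let $Q\to\Hy$ be the relative Quot scheme of length $\ell$ quotients of $G$. It is smooth and projective of relative dimension $r\ell$. The universal subsheaf $E\subset G$ is a bundle of rank $r$ and degree $d$, and so defines a morphism $\varphi\colon Q\to\V$.

\begin{lem}\label{lem:quot}
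For fixed $k$ and large $m$, the map $\varphi^*\colon A^k(\V)\to A^k(Q)$ is injective.
\end{lem}

\begin{proof}
By bounding the Harder--Narasimhan type, choose an open substack $\mathcal U\subset\V$ of finite type whose complement has codimension greater than $k$. Then $A^k(\V)=A^k(\mathcal U)$. For large $m$, we have $H^1(C,E^\vee\otimes G(-D))=0$ for all $(C,E)$ in $\mathcal U$ and all effective divisors $D$ of degree at most $k+1$.

The spaces $\mathrm{Hom}(E,G)$ then form a vector bundle over $\mathcal U$, in which $\varphi^{-1}(\mathcal U)$ is the open locus of injective maps. A map that is not injective has zero determinant at any $k+1$ chosen distinct points of $C$. Evaluation at these points is surjective, so such maps have codimension greater than $k$ in each fiber. Hence $A^k(\mathcal U)\to A^k(\varphi^{-1}(\mathcal U))$ is an isomorphism.
\end{proof}

The next lemma uses the diagonal method of \cite{ES,Beauville}. That method is applied to the relative moduli space of stable bundles in \cite{GS}.

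\begin{lem}\label{lem:diagonal}
There are finitely many tuples $\lambda=(\lambda_1,\dots,\lambda_r)$ and $\Sy_\lambda$-invariant relative correspondences $\Phi_\lambda\in A^*(Q\times_\Hy\C^{|\lambda|})$ such that every $\xi\in A^*(Q)$ satisfies
\[
\xi=\sum_\lambda\pi_*\big(\Phi_{\lambda*}(\xi)\cdot c_\lambda(E)\big).
\]
\end{lem}

\begin{proof}
Let $E'$ and $E''$ be the two universal subsheaves over $Q\times_\Hy Q$. The sheaf $\mathcal N=\pi_*\mathcal Hom(E',G/E'')$ is locally free of rank $r\ell$, and the higher direct images vanish. The composite $E'\to G\to G/E''$ gives a section of $\mathcal N$ whose zero scheme is the diagonal. Thus $[\Delta_Q]=c_{r\ell}(\mathcal N)$. By Grothendieck--Riemann--Roch,
\[
\ch(\mathcal N)=\pi_*\big(\ch(E'^\vee)\,(\ch G-\ch E'')\,\mathrm{td}_\pi\big).
\]
This is a sum of terms $\pi_*(v\cdot c_{j_1}(E'')\cdots c_{j_e}(E''))$, where $1\leq j_i\leq r$ and $v$ is pulled back from the product of $\C$ with the first copy of $Q$.

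Push $v$ forward along the small diagonal $\C\to\C^e$, or along $\pi$ if $e=0$. After reordering factors, each term takes the form $\pi_*(\Phi\cdot c_\lambda(E''))$, with $\Phi$ pulled back from the product of $\C^{|\lambda|}$ with the first copy of $Q$. Classes of this form are closed under products, by base change and the projection formula. Hence
\[
[\Delta_Q]=\sum_\lambda\pi_*\big(\Phi_\lambda\cdot c_\lambda(E'')\big).
\]
Since $c_\lambda(E'')$ is $\Sy_\lambda$-invariant, we may average $\Phi_\lambda$ over $\Sy_\lambda$. Letting both sides act on $\xi$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}(1)]
Let $\xi\in A^k(\V)$, and take $m$ as in Lemma~\ref{lem:quot}. The classes $\alpha_\lambda=\Phi_{\lambda*}(\varphi^*\xi)$ are $\Sy_\lambda$-invariant, so they are tautological by Theorem~\ref{thm:sym}(1). By Lemmas~\ref{lem:quot} and \ref{lem:diagonal}, $\xi$ is the degree $k$ part of
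\begin{equation}\label{eq:xi}
\sum_\lambda\pi_*\big(\alpha_\lambda\cdot c_\lambda(\E)\big).
\end{equation}
Up to sign, a monomial in the $\psi_i$ and $\Delta_{ij}$ is the class of a polydiagonal times a monomial in the $\psi_i$. It follows that \eqref{eq:xi} is a polynomial in twisted kappa classes. So these classes generate $A^*(\V)$, and the map in Conjecture~\ref{conj} has the predicted image.

Suppose now that $\xi$ maps to zero in $H^*(\Bun_{r,d}(C),\qq)$. Then $\varphi^*\xi$ is homologically trivial on the fiber of $Q$ over $C$. Relative correspondences commute with restriction to fibers and with the cycle class map. Each $\alpha_\lambda$ is therefore homologically trivial on $C^{|\lambda|}$. By Theorem~\ref{thm:tavakol}, all $\alpha_\lambda$ vanish, and so $\xi=0$.
\end{proof}

\subsection{The case \texorpdfstring{$(r-4)g\geq6$}{(r-4)g at least 6}}
We transfer the classes of Theorem~\ref{thm:sym}(2) to $\V$ and detect them on a family of split bundles.

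\begin{proof}[Proof of Theorem \ref{thm:bundles}(2)]
Let $n=4g+6$, and take $\lambda$ as in Theorem~\ref{thm:sym}(2). Let $B=\C^{n+1}\times(B\Gm)^r$, and label the factors of $\C^{n+1}$ by $0',1',\dots,n'$. Let $N_1,\dots,N_r$ be the universal line bundles on $(B\Gm)^r$, and put $t_j=c_1(N_j)$. Then $A^*(B)=A^*(\C^{n+1})[t_1,\dots,t_r]$.

The curve $\C\times_\Hy B$ has sections $\sigma_0,\dots,\sigma_n$. Define
\[
L_1=\mathcal O\Big((d-n)\sigma_0+\sum_{a\in I_1}\sigma_a\Big),\qquad
L_j=\mathcal O\Big(\sum_{a\in I_j}\sigma_a\Big)\quad(j\geq2).
\]
The bundle $E=\bigoplus_jL_j\otimes N_j$ has rank $r$ and degree $d$, so it defines a map $B\to\V$. Let $M\subset A^*(\C^{n+1})$ be the span of all coefficients, with respect to the $t_j$, of classes pulled back from $\V$. If $A^*(\V)$ had countable dimension, then so would $M$. We show that $M$ has uncountable dimension.

Let $\alpha\in A^*(\C^n)^-$ be $\Sy_\lambda$-invariant. For $k_1,\dots,k_n\geq0$, consider the pullback to $B$ of
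\begin{equation}\label{eq:theta}
\pi_*\Big(\alpha\cdot\prod_{i=1}^nk_i!\,\ch_{k_i+1}(\E_i)\Big)\in A^*(\V).
\end{equation}
Since $\alpha$ is anti-invariant, we may compute this pullback after replacing $\ch(E_i)$ by its component in the $(-1)$-eigenspace of $\iota_i$. For $k!\,\ch_{k+1}(E_i)$, this component is $\sum_jt_j^k\,l_{ij}$ plus terms of lower degree in the $t_j$, where
\[
l_{i1}=\frac{d-n}2\,\delta_{i0'}+\frac12\sum_{a\in I_1}\delta_{ia'},\qquad
l_{ij}=\frac12\sum_{a\in I_j}\delta_{ia'}\quad(j\geq2).
\]
Take the part of degree $\sum k_i$ in the $t_j$, and set $t_j=j$. We find that $M$ contains $\pi_*\big(\alpha\prod_i\sum_jj^{k_i}l_{ij}\big)$ for all $k_1,\dots,k_n$. The Vandermonde matrix is invertible, so $M$ also contains
\[
\beta=\pi_*\Big(\alpha\cdot\prod_{j=1}^r\prod_{i\in I_j}l_{ij}\Big).
\]

Expand this product, and project $\beta$ to the subspace on which each of $\iota_{1'},\dots,\iota_{n'}$ acts by $-1$. A term that omits one of the indices $1',\dots,n'$ is fixed by the corresponding involution, so it projects to zero. The remaining terms are $\pi_*\big(\alpha\prod_i\frac12\delta_{i\,w(i)'}\big)$ for $w\in\Sy_\lambda$. The correspondence $\frac12\delta_{ia'}$ acts as $\frac12(1-\iota)$, so each of these terms is the pullback of $\alpha$ along the map $\C^{n+1}\to\C^n$ forgetting $0'$.

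Thus a fixed projection of $M$ contains the pullback of every such $\alpha$. This pullback is injective, so $M$ has uncountable dimension by Theorem~\ref{thm:sym}(2). Hence so does $A^*(\V)$. The ring generated by the twisted kappa classes has countable dimension, so Conjecture~\ref{conj} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~Agostini and I.~Barros, \emph{Pencils on surfaces with normal crossings and the Kodaira dimension of $\Mb_{g,n}$}, Forum Math. Sigma \textbf{9} (2021).

\bibitem{BM} I.~Barros and S.~Mullane, \emph{The Kodaira classification of the moduli of hyperelliptic curves}, with an appendix by I.~Schwarz, arXiv:2106.13774.

\bibitem{Beauville} A.~Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, Geometry and analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995.

\bibitem{Benzo} L.~Benzo, \emph{Uniruledness of some moduli spaces of stable pointed curves}, J. Pure Appl. Algebra \textbf{218} (2014).

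\bibitem{BGL} E.~Bifet, F.~Ghione, and M.~Letizia, \emph{On the Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann. \textbf{299} (1994).

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).

\bibitem{CL} S.~Canning and H.~Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, arXiv:2207.10873.

\bibitem{DP} A.~Diaconu and V.~Pa\c{s}ol, \emph{Moduli of hyperelliptic curves and multiple Dirichlet series}, preprint, 2018.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998).

\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\pp^2$}, J. Reine Angew. Math. \textbf{441} (1993).

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Tautological and non-tautological cohomology of the moduli space of curves}, Handbook of Moduli, Vol.~I, International Press, 2013.

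\bibitem{GS} S.~Ghosh and S.~Saha, \emph{Cycles on the universal moduli of rank 2 bundles over the hyperelliptic locus}, arXiv:2611.20620.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003).

\bibitem{Kimura} S.-I.~Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005).

\bibitem{Kunnemann} K.~K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes}, Invent. Math. \textbf{113} (1993).

\bibitem{Larson} H.~Larson, \emph{The Chow ring of the universal Picard stack over the hyperelliptic locus}, arXiv:2404.12607.

\bibitem{PTY} D.~Petersen, M.~Tavakol, and Q.~Yin, \emph{Tautological classes with twisted coefficients}, arXiv:1705.08875.

\bibitem{Saha} S.~Saha, \emph{Cycles in the universal moduli stack of bundles of rank two over genus two curves}, arXiv:2604.11958.

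\bibitem{Schwarz} I.~Schwarz, \emph{On the Kodaira dimension of the moduli space of hyperelliptic curves with marked points}, arXiv:2002.03417.

\bibitem{Tavakol} M.~Tavakol, \emph{Tautological classes on the moduli space of hyperelliptic curves with rational tails}, J. Pure Appl. Algebra \textbf{222} (2018), arXiv:1406.7403.

\bibitem{Terasoma} T.~Terasoma, \emph{Complete intersections of hypersurfaces: the Fermat case and the quadric case}, Japan. J. Math. \textbf{14} (1988).

\bibitem{Vistoli} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989).

\end{thebibliography}

\end{document}
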